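# A short proof of the Calderbank–Howard–Jafarpour statistical isometry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderbank, Howard and Jafarpour stated that every "StRIP-able" matrix nearly preserves the norm of a random sparse vector, and determines that vector uniquely, except with exponentially small probability. We give a short, self-contained proof. Uniqueness, previously derived from singular-value estimates for random submatrices, follows from a one-line recursion for the expected dimension of a kernel. Norm preservation follows from one scalar exponential-moment estimate. The proof also gives an explicit constant, doubles the exponent in the failure probability, and removes the hypothesis $\eta>1/2$.

## 1. The theorem

Let $0<\eta\le1$. A complex $N\times C$ matrix $\Phi$ with distinct columns $\varphi_1,\dots,\varphi_C$ is **$\eta$-StRIP-able** [1] if:

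* **(St1)** its rows are orthogonal and each row sums to zero;
* **(St2)** its columns form a group under pointwise multiplication, whose identity $\varphi_1$ is the all-ones vector;
* **(St3)** $\left|\sum_x\varphi_j(x)\right|^2\le N^{2-\eta}$ for every $j\ne1$.

A vector is *$k$-sparse* if it has at most $k$ nonzero entries. As in [1], a random $k$-sparse vector $\alpha$ is built from a uniformly random permutation $\pi$ of $\{1,\dots,C\}$ and an independent coefficient vector $a\in\mathbb C^k$. We set $\alpha_{\pi(i)}=a_i$ for $i\le k$, and all other entries are zero.

We assume only that $a$ lies in each fixed proper subspace of $\mathbb C^k$ with probability zero. This covers both models used in [1]: the uniform law on a sphere of $\mathbb R^k$, and any absolutely continuous law on $\mathbb R^k$ or $\mathbb C^k$.

Let $0<\epsilon\le1$. The matrix is **$(k,\epsilon,\delta)$-UStRIP** if each of the following holds with probability exceeding $1-\delta$:

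* **(I)** $(1-\epsilon)\|\alpha\|^2\le\|N^{-1/2}\Phi\alpha\|^2\le(1+\epsilon)\|\alpha\|^2$;
* **(U)** $\alpha$ is the only $k$-sparse vector $\beta$ with $\Phi\beta=\Phi\alpha$.

The main theorem of [1] says that there is a constant $c$ with the following property. If $\Phi$ is $\eta$-StRIP-able, $\eta>1/2$, $k<1+(C-1)\epsilon$, and $N\ge(ck\log C/\epsilon^2)^{1/\eta}$, then $\Phi$ is $(k,\epsilon,\delta)$-UStRIP with

$$
\delta=2\exp\left[-\Big(\epsilon-\frac{k-1}{C-1}\Big)^2\frac{N^\eta}{8k}\right].
$$

We prove the following stronger statement. Logarithms are natural.

> **Theorem.** Let $\Phi$ be $\eta$-StRIP-able, with $0<\eta\le1$. Let $k\ge1$ and $0<\epsilon\le1$, and suppose that
> $$L:=\frac{\epsilon^2N^\eta}{k}\ \ge\ 8\log C.$$
> Then
> $$\Pr[\text{(I) or (U) fails}]\ <\ 18e^{-L/4}\ <\ 2e^{-L/8}.$$

When $k<1+(C-1)\epsilon$, we have $0<\epsilon-\frac{k-1}{C-1}\le\epsilon$, so $2e^{-L/8}\le\delta$. The theorem of [1] therefore follows, with $c=8$.

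*Two conventions.* The definition of UStRIP in [1] omits the words "$k$-sparse" in (U), but the uniqueness theorem in its Section III-B includes them. They are needed, because the all-ones vector lies in $\ker\Phi$.

The usual restriction $\epsilon\le1$ is also implicit in [1], whose proof uses $\sqrt{1-\epsilon}$. Some upper bound is needed: for $k=C$ uniqueness always fails, yet a large enough $\epsilon$ would satisfy the hypotheses and make $\delta<1$.

## 2. Previous proofs and what is new

**The original proof.** The paper [1] develops a "self-avoiding" McDiarmid inequality and applies it twice, each time after a separate computation of a mean. The first application gives (I). The second bounds the correlation between the chosen columns and each remaining column. A projection argument of Tropp [2] then gives (U).

That last argument needs a lower bound on the least singular value of the random submatrix, which [1] treats as a restatement of (I). This exchanges two quantifiers. Statement (I) concerns most supports for a given coefficient vector, whereas the singular-value bound concerns all coefficient vectors on a given support. The distinction is stressed in [3, §2.1]. The proof of (U) in [1] thus needs a further ingredient.

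**Other proofs of norm preservation.** Gan, Ling, Do and Tran [4] used Stein's method to prove bounds of type (I) from small coherence and zero row sums, without the group structure. Bajwa, Calderbank and Mixon [3] derived such a bound, with failure probability $4k/C^2$, from an earlier concentration lemma under conditions on worst-case and average coherence. Neither bound gives (U).

**Other proofs of uniqueness.** The established route to (U) in this range of sparsity goes through the conditioning of random submatrices. It is due to Candès and Romberg [5] for spikes and sines, and to Tropp [2] for general dictionaries; see also [6, §I-B]. Tropp uses decoupling and the noncommutative Khintchine inequality.

The simplest treatment of conditioning that I know is that of Chrétien and Darses [7], extended by Ruetz and Schnass [8]. The proof in [7] uses Poissonization, tail decoupling, and three applications of the matrix Chernoff inequality. Its published constants give an exponent of at most $N/(4e^2k)$, which does not recover $\delta$ when $\eta=1$ and $\epsilon$ is near $1$.

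**What is new.** Uniqueness needs only linear independence, and we prove independence directly.

1. Lemma 1 bounds the probability that random columns are dependent, using coherence alone. Its proof needs no concentration inequality, decoupling, or least-singular-value estimate. It replaces both the conditioning theorem and the correlation estimate described above. To my knowledge this lemma is new.
2. Lemma 2 proves (I) by adding one column at a time. The effect of sampling without replacement is bounded in one line, so no special form of McDiarmid's inequality is needed.

The proof quotes nothing beyond elementary linear algebra, calculus and Markov's inequality. It does not give the singular-value bounds of [2, 7, 8], which are not part of the theorem.

**Sources of ideas.** Bounding the rank of a Gram matrix through its Frobenius norm is classical; see Alon [9] and, for sparse representations, Tropp [6]. Relating the support of a kernel to the effect of deleting a coordinate is familiar from erasure decoding [10, 11, 12]. The observation here is that these two facts combine into a closed recursion that telescopes. Lemma 2 uses the Hoeffding–Azuma method [13, 14]. The passage from independence to uniqueness for generic coefficients follows [1, 2, 5].

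## 3. The proof

Put $u_i=\varphi_i/\sqrt N$ and $M=N^\eta$. We use only two properties:

$$
\|u_i\|=1,\qquad |\langle u_i,u_j\rangle|^2\le\frac1M\quad(i\ne j);\tag{A}
$$

$$
\sum_iu_i=0,\qquad \Big\|\sum_ix_iu_i\Big\|^2\le\frac CM\|x\|^2\quad(x\in\mathbb C^C).\tag{B}
$$

To check them, note that the group in (St2) is finite, so all entries of $\Phi$ are roots of unity and $\overline{\varphi_j}$ is the inverse of $\varphi_j$. For $i\ne j$, the product $\varphi_i\overline{\varphi_j}$ is therefore a column other than $\varphi_1$, and (St3) gives (A). By (St1), the columns sum to zero and $\Phi\Phi^*=CI$. This gives (B), since $M\le N$.

Write $v_i=u_{\pi(i)}$, so that $v_1,\dots,v_C$ are the normalized columns in random order.

### Random columns are independent

**Lemma 1.** *Assume (A). For $1\le m\le C$,*

$$
\Pr[v_1,\dots,v_m\text{ are linearly dependent}]\le C\exp\Big(\frac MC-\frac Mm\Big).
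$$

*Proof.* Let $d_j=j-\dim\operatorname{span}(v_1,\dots,v_j)$ be the dimension of the space of linear relations among $v_1,\dots,v_j$. Let $R_j$ be the set of indices $i\le j$ for which $v_i$ lies in the span of the other $j-1$ of these vectors.

Every relation is supported on $R_j$. Hence the Gram matrix $G$ of $(v_i)_{i\in R_j}$ has a kernel of dimension $d_j$, and the Hermitian matrix $G-I$ has $d_j$ eigenvalues equal to $-1$. The sum of its squared eigenvalues equals the sum of the squared moduli of its entries, so

$$
d_j\le\sum_{\substack{i,l\in R_j\\ i\ne l}}|\langle v_i,v_l\rangle|^2\le\frac{(j-1)\,|R_j|}{M}.
$$

(If $R_j$ is empty, all three quantities are zero.)

Now let $j\ge2$. The difference $d_j-d_{j-1}$ is $1$ if $j\in R_j$, and $0$ otherwise. By symmetry, the indices $1,\dots,j$ are equally likely to belong to $R_j$. Therefore

$$
\mathbb E d_j-\mathbb E d_{j-1}=\frac{\mathbb E|R_j|}{j}\ge\frac{M}{j(j-1)}\,\mathbb E d_j .
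$$

Since $1-x\le e^{-x}$, this gives

$$
\mathbb E d_{j-1}\le\exp\Big(\frac Mj-\frac M{j-1}\Big)\,\mathbb E d_j .
$$

Apply this for $j=m+1,\dots,C$. The exponents telescope, and $d_C\le C$, so

$$
\Pr[d_m\ge1]\le\mathbb E d_m\le Ce^{M/C-M/m}.\qquad\blacksquare
$$

### The norm is preserved

**Lemma 2.** *Assume (A) and (B), and let $1\le k\le C/2$. For every fixed unit vector $a\in\mathbb C^k$ and every $\epsilon>0$,*

$$
\Pr\bigg[\,\Big|\,\Big\|\sum_{i\le k}a_iv_i\Big\|^2-1\Big|>\epsilon\bigg]\le2\exp\Big(2\epsilon-\frac{\epsilon^2M}{4k}\Big).
$$

*Proof.* Put $f_j=\sum_{i\le j}a_iv_i$, with $f_0=0$. Expanding the square gives

$$
Q:=\|f_k\|^2-1=\sum_{j=1}^kX_j,\qquad X_j=2\operatorname{Re}\langle f_{j-1},a_jv_j\rangle .
$$

By (A), $|X_j|\le b_j:=2M^{-1/2}|a_j|\sum_{i<j}|a_i|$. By Cauchy–Schwarz,

$$
\sum_jb_j^2\le\frac{4k}{M}\sum_{1\le i<j\le k}|a_i|^2|a_j|^2\le\frac{2k}{M}.
$$

Let $\mathbb E_{j-1}$ denote expectation given $\pi(1),\dots,\pi(j-1)$. The columns sum to zero, so

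$$
\mathbb E_{j-1}v_j=-\frac{v_1+\dots+v_{j-1}}{C-j+1}.
$$

Applying the inequality in (B) to $f_{j-1}$ and to $v_1+\dots+v_{j-1}$ gives

$$
|\mathbb E_{j-1}X_j|\le2|a_j|\,\frac{\sqrt{C/M}\,\sqrt{kC/M}}{C/2}=\frac{4\sqrt k\,|a_j|}{M}=:g_j .
$$

By Cauchy–Schwarz again, $\sum_jg_j\le4k/M$.

Any real random variable with $|X|\le b$ satisfies $\mathbb Ee^{tX}\le\exp(t\,\mathbb EX+t^2b^2/2)$ for all real $t$. Indeed, $\psi(t)=\log\mathbb Ee^{tX}$ has $\psi(0)=0$, $\psi'(0)=\mathbb EX$, and $\psi''(t)\le\mathbb E[X^2e^{tX}]/\mathbb Ee^{tX}\le b^2$.

Thus, for $t>0$, we have the nonrandom bound $\mathbb E_{j-1}e^{\pm tX_j}\le\exp(tg_j+t^2b_j^2/2)$. Use Markov's inequality, and then this bound for $j=k,k-1,\dots,1$:

$$
\Pr[\pm Q>\epsilon]\le e^{-t\epsilon}\,\mathbb Ee^{\pm tQ}\le\exp\Big(-t\epsilon+\frac{4kt}{M}+\frac{kt^2}{M}\Big).
$$

Take $t=\epsilon M/(2k)$ and add the bounds for the two signs. $\blacksquare$

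### Proof of the Theorem

Applying (B) to a single column gives $M\le C$. Since $\epsilon\le1$, it follows that $C\ge M\ge kL\ge8k\log C$. Also $C\ge2$, because the columns are nonzero and sum to zero. Hence $C\ge8k\log2>5k$, and then $C>8\log5>12$.

**Isometry.** Condition on $a$, which is almost surely nonzero, and rescale it to a unit vector. By Lemma 2, (I) fails with probability at most $2e^2e^{-L/4}$.

**Uniqueness.** Call $\pi$ *good* if $v_1,\dots,v_k,v_l$ are linearly independent for every $l>k$. Each of these lists has the same law as $v_1,\dots,v_{k+1}$. Lemma 1 and a union bound give

$$
\Pr[\pi\text{ is not good}]\le C^2\exp\Big(1-\frac M{k+1}\Big)\le e\,C^2e^{-L/2}\le e\cdot e^{-L/4}.
$$

Here we used $M/(k+1)\ge M/(2k)\ge L/2$ and $C^2\le e^{L/4}$.

Fix a good $\pi$, and let $S=\{\pi(1),\dots,\pi(k)\}$. For any other $k$-element index set $T$, the space $W_T=\operatorname{span}(u_i:i\in T)$ contains some $v_l$ with $l>k$. Since $\dim W_T\le k$, it cannot also contain all of $v_1,\dots,v_k$. Hence

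$$
\Big\{x\in\mathbb C^k:\ \sum_{i\le k}x_iv_i\in W_T\Big\}
$$

is a proper subspace of $\mathbb C^k$. Almost surely, $a$ avoids these finitely many subspaces.

In that case, every $k$-sparse $\beta$ with $\Phi\beta=\Phi\alpha$ is supported in $S$, because otherwise its support would lie in some such $T$. The independence of $v_1,\dots,v_k$ then forces $\beta=\alpha$. So (U) holds almost surely when $\pi$ is good.

**Conclusion.** Add the two failure probabilities. Since $e^{L/8}\ge C>12$,

$$
\Pr[\text{(I) or (U) fails}]\le(2e^2+e)\,e^{-L/4}<18e^{-L/4}\le\frac{18}{C}\,e^{-L/8}<2e^{-L/8}.\qquad\blacksquare
$$
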